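\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\TV}{TV}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oU}{\overline{U}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Lack of compactness for the semi-discrete\\ Perona-Malik scheme in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

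\begin{document}
\maketitle

\begin{abstract}
In dimension one, solutions to the semi-discrete Perona-Malik scheme are compact as the mesh size tends to zero, and their limits have nonincreasing total variation. We show that both facts are false in dimension two, the setting for which the scheme was designed, and in every higher dimension.

Every nonconstant $C^{1}$ image that satisfies the Neumann boundary conditions is the uniform limit of data with bounded total variation whose evolutions admit no $L^{1}$ convergent subsequence at any positive time. Compactness fails also for equi-Lipschitz data, and a strong limit with smooth initial datum can leave $BV$ instantly. The pathology persists when a single image is discretized by pixel averages. There is a bounded $BV$ image for which the scheme is not compact and does not converge even weakly, and there is a Lipschitz image for which the total variation grows like a power of the resolution.

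The proofs rest on a stability theorem for rectangular networks of edges, which allows the edges to have microscopic height at the initial time.

\vspace{3ex}
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):}
35K59, 35B45, 35B27, 47J06, 65M12.
\end{abstract}

\section{Introduction}

This paper deals with the behavior, as $n\to+\infty$, of solutions to
\begin{equation}
u'(t,z)=n\sum_{z'\sim z}\varphi'\big(n(u(t,z')-u(t,z))\big).
\label{eq:scheme}
\end{equation}
Here $z$ ranges over the pixels, of side $1/n$, of a square image, and $z'$ ranges over the pixels of the image that share a side with $z$. Except for the fact that time is continuous, this is the denoising algorithm of P.~Perona and J.~Malik~\cite{PM}. The model nonlinearity is
\begin{equation}
\varphi(\sigma)=\frac{1}{2}\log(1+\sigma^{2}).
\label{eq:log}
\end{equation}

System (\ref{eq:scheme}) discretizes the equation $u_{t}=(\varphi'(u_{x}))_{x}+(\varphi'(u_{y}))_{y}$ with Neumann boundary conditions. In the case (\ref{eq:log}) diffusion runs forward where slopes are smaller than one (subcritical), and backward where they are larger (supercritical). The equation is thus ill-posed, and yet the algorithm performs well. This discrepancy is known as the Perona-Malik paradox~\cite{Kich}. A long-standing plan for resolving it is to define solutions as limits of well-posed approximations (see~\cite{DG,GG,GP,CFP}). The first step of this plan is a compactness theorem.

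\step{The state of the art}

In dimension one this step has been taken. The total variation of semi-discrete solutions does not increase, and this yields compactness for data that are bounded in $BV$ (see~\cite{GG,BNPT}, and~\cite{E1} for a different scaling). M.~Gobbino and N.~Picenni~\cite{GP} proved that all limits obey the maximum principle and have nonincreasing total variation. Very recently M.~Caselli, M.~Freguglia and N.~Picenni~\cite{CFP} obtained compactness, and the same two properties, for De Giorgi's fourth order regularization, again in dimension one.

Images, however, are two-dimensional. M.~Ghisi and M.~Gobbino~\cite{GG} showed that in higher dimension the total variation of classical solutions need not be monotone. This rules out the one-dimensional proof, but it does not rule out an a priori bound, let alone compactness. Both~\cite{GP} and~\cite{CFP} report that such results are available only in dimension one. As far as we know, the question has remained open for the original scheme. We answer it in the negative.

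\step{First main result -- Oscillations out of convergent data}

We show that compactness fails at every nonconstant $C^{1}$ image that is compatible with the boundary conditions (Theorem~\ref{thm:every}). A bound on the gradient does not help. In Theorem~\ref{thm:lip} the data are equi-Lipschitz, and they converge to a smooth subcritical function together with their difference quotients, but the solutions oscillate with amplitude of order one between two different evolutions. The local proportion of the two evolutions can be prescribed arbitrarily. In particular, there are strong limits that start from a smooth datum and have infinite total variation for all positive times. Thus the monotonicity theorem of~\cite{GP} has no counterpart in dimension two.

\step{Second main result -- A single image}

In the previous results the data are tailored to the grid. In applications one fixes the image, and takes its averages over the pixels. We exhibit a bounded $BV$ image for which this procedure is not compact, and has more than one weak limit (Theorem~\ref{thm:bv}). We also exhibit a Lipschitz image for which, in the case (\ref{eq:log}), the total variation reaches the size $n^{1/3}$, up to logarithms, on all fine dyadic grids (Theorem~\ref{thm:fixedlip}).

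\step{The mechanism}

In dimension one, a single supercritical slope can act as an insulating wall. In dimension two we stack thin horizontal layers, alternately with and without such a wall, and we insulate them from each other by horizontal edges. Adjacent layers then follow different evolutions.

There are two obstacles. First, adjacent layers have almost the same mass, and hence their graphs must cross. At a crossing the edge between them closes, and control is lost. We avoid this by placing every crossing exactly at a jump of one of the two layers. Second, for Lipschitz data the edges start with height $O(1/n)$, so that the flux through them does not vanish as $n\to+\infty$. They have to be opened by the evolution itself, and in the meantime no new edge must appear. Proposition~\ref{prop:edges} shows that an opening rate of order $\sqrt{t}$ is enough.

Several ingredients have precedents. Lamination is a classical device in homogenization~\cite{Tartar}. The decoupling effect of jumps was proved in dimension one in~\cite{BNPT}. Comparison arguments in the presence of jumps appear in~\cite{E2,BNP,GP}, and our Lemma~\ref{lemma:cut} is close in spirit to the one in~\cite{GP}, where the ordering is also reversed across the jump. We use as well the heat kernel bounds of~\cite{GOS}, and the exponential weights of E.~B.~Davies~\cite{Davies}.

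\step{Structure of the paper}

Section~\ref{sec:statements} contains the notation and the statements. The stability of edges is proved in section~\ref{sec:edges}, and it is applied to layered data in section~\ref{sec:layers}. The four counterexamples are constructed in section~\ref{sec:examples}.

\section{Notations and statements}\label{sec:statements}

We assume that $\varphi\in C^{2}(\re)$ has the following properties.
\begin{itemize}
\item (Symmetry and sign). The function $\varphi$ is even, $\varphi''(0)>0$, and $\sigma\varphi'(\sigma)\geq0$ for every $\sigma\in\re$.
\item (Decay). There exist $\alpha\in(0,1]$ and $C_{0}>0$ such that
\begin{equation}
|\varphi'(\sigma)|\leq C_{0}(1+|\sigma|)^{-\alpha},
\qquad
|\varphi''(\sigma)|\leq C_{0}(1+|\sigma|)^{-1-\alpha}
\qquad\forall\sigma\in\re.
\label{eq:decay}
\end{equation}
\end{itemize}
The function (\ref{eq:log}) is admissible with $\alpha=1$, and so are $1-\exp(-\sigma^{2})$ and $\arctan(\sigma^{2})$. The function $(1+\sigma^{2})^{1/4}$ is admissible with $\alpha=1/2$.

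We fix $0<\sigma_{0}<\sigma_{*}$ such that $\varphi''>0$ in $[-\sigma_{*},\sigma_{*}]$. In the case (\ref{eq:log}) any $\sigma_{0}<1$ can be chosen. We call $\lambda>0$ the minimum of $\varphi''$ in this interval, and $\Lambda$ the supremum of $|\varphi''|$ in $\re$.

\subsection{The semi-discrete scheme}

We set
\[
\Omega:=(-1,1)^{2},\qquad
I_{n}:=\{i\in\mathbb{Z}+1/2:|i|<n\},\qquad
G_{n}:=I_{n}\times I_{n}.
\]
We identify $z=(i,j)\in G_{n}$ with the square of side $1/n$ centered at $z/n$, and functions on $G_{n}$ with piecewise constant functions on $\Omega$. A \emph{bond} is a pair $z\sim z'$ of points at distance one. The total variation of $u:G_{n}\to\re$ is
\[
\TV(u)=\frac{1}{n}\sum_{\text{bonds}}|u(z)-u(z')|,
\]
and its \emph{difference quotients} are the numbers $n(u(z')-u(z))$ with $z\sim z'$. For $u\in L^{1}(\Omega)$, we denote by $\Pi_{n}u$ the function on $G_{n}$ given by the pixel averages of $u$.

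Since $\varphi'$ is Lipschitz continuous, (\ref{eq:scheme}) has a unique global solution for every initial datum, and this solution depends continuously on the datum. Due to the sign condition, its maximum does not increase and its minimum does not decrease.

For the sake of comparison, we recall the one-dimensional theory.

\begin{thmbibl}[Dimension one, see~\cite{GG,BNPT,GP}]\label{thm:1d}
Let $\varphi$ be given by (\ref{eq:log}). Consider the one-dimensional scheme, with initial data that are uniformly bounded and have uniformly bounded total variation. Then the solutions have uniformly bounded total variation, they are relatively compact in $C^{0}([0,T];L^{2})$ for every $T>0$, and the total variation of every limit is nonincreasing in time.
\end{thmbibl}

\subsection{Main results}

In the first two statements, $u_{n}$ is the solution to (\ref{eq:scheme}) with initial datum $u_{0n}:G_{n}\to\re$.

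\begin{thm}[Lack of compactness at every image]\label{thm:every}
Let $u_{0}\in C^{1}(\overline{\Omega})$. Assume that, at some point, the absolute value of one of the two partial derivatives of $u_{0}$ lies in $(0,\sigma_{0})$. Then there exist data $u_{0n}$ with the following properties.
\begin{enumerate}
\item \emph{(Convergence of the data).} The sequence $u_{0n}$ converges uniformly to $u_{0}$, and $\TV(u_{0n})$ is bounded.
\item \emph{(Oscillations).} For every $t>0$, no subsequence of $\{u_{n}(t)\}$ converges in $L^{1}(\Omega)$. In particular, $\TV(u_{n}(t))\to+\infty$.
\end{enumerate}
\end{thm}

By the intermediate value theorem, the assumption is satisfied by every nonconstant $u_{0}$ whose normal derivative vanishes on the boundary. It is satisfied also by every nonconstant $u_{0}$ with $|\nabla u_{0}|<\sigma_{0}$.

For the next result, let $f\in C^{1}([-1,1])$ be an odd function with $0\leq f'<\sigma_{0}$ and $f'(0)>0$. Let $w$ be the subcritical solution to $w_{t}=(\varphi'(w_{x}))_{x}$ in $(-1,1)$ with initial datum $f$ and Neumann boundary conditions (see Remark~\ref{rmk:1d}). Let $\widetilde{w}$ be obtained by solving the same Neumann problem separately in $(-1,0)$ and in $(0,1)$.

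\begin{thm}[Lack of compactness for equi-Lipschitz data]\label{thm:lip}
For every measurable function $\theta:(-1,1)\to[0,1]$ there exist data $u_{0n}$, and sets $E_{n}\subseteq(-1,1)$ with $1_{E_{n}}\rightharpoonup\theta$ weakly* in $L^{\infty}$, with the following properties.
\begin{enumerate}
\item \emph{(Convergence of the data).} The sequence $u_{0n}$ converges uniformly to $f(x)$. Its difference quotients are uniformly bounded, and they agree with those of $(i,j)\mapsto f(i/n)$ outside a fraction of the bonds that tends to zero.
\item \emph{(Asymptotic behavior).} For every $T>0$ we have, uniformly in $[0,T]\times\Omega$,
\[
u_{n}(t,x,y)-w(t,x)-1_{E_{n}}(y)\big(\widetilde{w}(t,x)-w(t,x)\big)\to0.
\]
\item \emph{(Separation).} For every $t>0$ we have $\int_{0}^{1}(\widetilde{w}(t,x)-w(t,x))\,dx>0$.
\end{enumerate}
\end{thm}

\begin{rmk}[Consequences]
Statement~(1) implies that $\TV(u_{0n})$ tends to the total variation of $f$ in $\Omega$. Now let us integrate statement~(2) with respect to $x\in(0,1)$, and use statement~(3).
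\begin{itemize}
\item If $0<\theta<1$ in a set of positive measure, then no subsequence of $1_{E_{n}}$ converges strongly. Hence the same is true for $u_{n}(t)$, for every $t>0$.
\item If $\theta=1_{E}$, then $u_{n}$ converges in $C^{0}([0,T];L^{2}(\Omega))$ to $u=w+1_{E}(y)(\widetilde{w}-w)$. This is a generalized solution in the two-dimensional version of the definition of~\cite{GP}, and its initial datum can be smooth. If $E$ has infinite perimeter, then $u(t)\notin BV(\Omega)$ for every $t>0$. Since $E$ is an arbitrary measurable set, no fractional regularity survives either.
\end{itemize}
\end{rmk}

In the last two statements the image is fixed, and $u_{n}$ is the solution to (\ref{eq:scheme}) with initial datum $\Pi_{n}u_{0}$.

\begin{thm}[A single image with a non-compact evolution]\label{thm:bv}
There exist $u_{0}\in BV(\Omega)\cap L^{\infty}(\Omega)$ and a sequence $n_{k}\to+\infty$ such that the following statements hold for every $t>0$.
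\begin{enumerate}
\item \emph{(No strong compactness).} No subsequence of $\{u_{n_{k}}(t)\}$ converges in $L^{1}(\Omega)$.
\item \emph{(No weak limit).} The sequence $\{u_{n}(t)\}$ does not converge in the sense of distributions.
\end{enumerate}
\end{thm}

\begin{thm}[A single Lipschitz image with unbounded variation]\label{thm:fixedlip}
There exist a Lipschitz function $u_{0}:\Omega\to\re$ and a constant $c>0$ such that, for $n=2^{k}$ and $k$ large enough,
\[
\TV(u_{n}(t))\geq c\,\frac{n^{\alpha/(2+\alpha)}}{(\log n)^{13}}
\qquad\forall t\in\left[\frac{1}{2k^{8}},\frac{1}{k^{8}}\right].
\]
In particular, for every $T>0$ the integral $\int_{0}^{T}\TV(u_{n}(t))\,dt$ grows at least like a power of $n$ along dyadic grids.
\end{thm}

All four results extend to every higher dimension, by considering functions that do not depend on the additional variables.

\subsection{Stability of edges}

We work mostly in \emph{lattice units}, namely with $U(s,z):=n\,u(s/n^{2},z)$. The \emph{slope} of $U$ on a bond is the difference of its values at the two endpoints. A \emph{rectangle} is a product of two finite sets of consecutive half-integers, and its \emph{sides} are the cardinalities of these sets. For a rectangle $Q$ we set
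\[
\cN_{Q}U(z):=\sum_{z'\in Q,\ z'\sim z}\varphi'(U(z')-U(z))
\qquad\forall z\in Q,
\]
so that (\ref{eq:scheme}) becomes $U'=\cN_{G_{n}}U$.

\begin{defn}[Decoupled solution]
Let a rectangle $\cR$ be partitioned into rectangles, called \emph{cells}. A bond is \emph{internal} if its endpoints lie in the same cell, and it is an \emph{edge bond} otherwise. The \emph{decoupled solution} with datum $U_{0}$ is the function $\oU$ such that $\oU(0)=U_{0}$ and $\oU'=\cN_{Q}\oU$ in every cell $Q$.
\end{defn}

\begin{prop}[Stability of edges]\label{prop:edges}
For every $\gamma\in(0,1]$ there exists $K\geq1$ with the following property. Let $L\geq K$ be an integer, let $0<S\leq L^{2+\alpha}/K$, and let
\[
J(s):=K+\gamma\min\{\sqrt{s},L\}.
\]
Let $\cR$ be partitioned into cells with sides at least $L$. Assume that
\begin{itemize}
\item $|U_{0}(z)-U_{0}(z')|\leq\sigma_{0}$ on all internal bonds,
\item $|\oU(s,z)-\oU(s,z')|\geq J(s)$ on all edge bonds, for every $s\in[0,S]$,
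\item $U'=\cN_{\cR}U+\Phi$ and $U(0)=U_{0}$, where $\Phi$ is continuous and $|\Phi|\leq1/(KS)$.
\end{itemize}
Then in $[0,S]$ the internal slopes of $U$ are bounded by $\sigma_{*}$, and $|U-\oU|\leq J/4\leq L$.
\end{prop}

The constant $K$ does not depend on the number of cells. We shall use the sequences
\begin{equation}
L_{n}:=\left\lceil n^{2/(2+\alpha)}\log n\right\rceil,
\qquad
S_{n}:=n^{2}\log n.
\label{eq:Ln}
\end{equation}
For any fixed $K$, they satisfy $L_{n}\geq K$ and $S_{n}\leq L_{n}^{2+\alpha}/K$ when $n$ is large. In the original variables, the conclusion is then an error of at most $L_{n}/n\to0$ for all times $t\leq\log n$.

\begin{rmk}[What survives]
Data whose difference quotients are all bounded by $\sigma_{0}$ retain this bound (see Lemma~\ref{lemma:linear}), and then compactness holds. Moreover, $\int_{\Omega}\psi(u_{n}(t))$ is nonincreasing for every convex $\psi$. Therefore, the maximum principle is valid in any dimension for limits that are strong at all times.
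\end{rmk}

\begin{rmk}[Future perspectives]
The Lipschitz constants in Theorems~\ref{thm:lip} and~\ref{thm:fixedlip} are large, and we do not know whether compactness can fail for the pixel averages of a fixed $C^{1}$ image. Our proofs use the four-neighbor structure of (\ref{eq:scheme}). They do not cover discretizations of the rotation invariant equation, or its fourth order regularization.
\end{rmk}

\section{Stability of edges}\label{sec:edges}

In this section we prove Proposition~\ref{prop:edges}. As long as the internal slopes are subcritical, both $U-\oU$ and the slopes of $U$ solve linear uniformly parabolic equations in each cell, with sources on the boundary of the cell. We estimate the effect of these sources through the heat kernel, and we conclude by a continuation argument.

\subsection{Linear estimates}

An \emph{admissible operator} on a rectangle $Q$, or on the whole lattice, has the form
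\[
\cL Z(z)=\sum_{z'\in Q,\ z'\sim z}a_{zz'}(s)\,(Z(z')-Z(z)),
\]
where the functions $a_{zz'}=a_{z'z}$ are continuous with values in $[\lambda,\Lambda]$. Its kernel $P(s,z;r,z')$ is the value at $(s,z)$ of the solution to $Z'=\cL Z$ that equals $1_{\{z'\}}$ at time $r\leq s$. The kernel is nonnegative, and its sum over $z'$ is one. The comparison principle holds for $Z'=\cL Z-\kappa Z$ whenever $\kappa\geq0$.

We need the Nash-Aronson bound for time-dependent coefficients, for which we refer to~\cite[Appendix~B]{GOS} (see also~\cite{DD}).

\begin{thmbibl}[Heat kernel bound]\label{thm:NA}
There exist positive constants $C$ and $c$, depending only on $\lambda$ and $\Lambda$, such that the kernel of every admissible operator on $\mathbb{Z}^{2}$ satisfies
\[
P(s,z;r,z')\leq\frac{C}{\tau^{2}}\exp\left(-c\,\frac{|z-z'|}{\tau}\right),
\qquad\text{where }\tau:=\sqrt{1+s-r}.
\]
\end{thmbibl}

\begin{lemma}[Kernel on a rectangle]\label{lemma:kernel}
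There exists $C_{1}\geq1$, depending only on $\lambda$ and $\Lambda$, with the following property. Let $P$ be the kernel of an admissible operator on a rectangle $Q$ with sides at least $L$. Let $\Gamma$ be a row or a column of $Q$, and let $Y\subseteq\Gamma$ be a set of points with mutual distances at least $L$. Then
\[
\sum_{z'\in\Gamma}P(s,z;r,z')\leq C_{1}\rho,
\qquad
\sum_{z'\in Y}P(s,z;r,z')\leq C_{1}\rho^{2},
\qquad\text{where }\rho:=\frac{1}{\sqrt{1+s-r}}+\frac{1}{L}.
\]
\end{lemma}

\begin{proof}
We tile the lattice with reflected copies of $Q$. We reflect the coefficients, and we put the coefficient $\lambda$ on the bonds between different copies. The even extension of a solution in $Q$ is a solution in the whole lattice. Hence $P(s,z;r,z')$ is the sum of the kernel of the lattice over all the images of $z'$.

Up to changing $c$, the bound of Theorem~\ref{thm:NA} is a product of two factors of the form $C\tau^{-1}\exp(-c|m|/\tau)$, one for each coordinate. The sum of such a factor over all integers $m$ is bounded. Its sum over a set that contains at most two out of any $L$ consecutive integers is at most $C(1/\tau+1/L)$. For the images of $\Gamma$ we use the first estimate in one coordinate, and the second estimate in the other. For the images of $Y$ we use the second estimate twice.
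\end{proof}

\begin{lemma}[Linearization in a cell]\label{lemma:linear}
Let $V$ solve $V'=\cN_{Q}V+\Psi$ in a rectangle $Q$ with at least three columns, and assume that its slopes lie in $[-\sigma_{*},\sigma_{*}]$.
\begin{enumerate}
\item \emph{(Differences).} If $\widetilde{V}$ is another such solution, with source $\widetilde{\Psi}$, then $Z:=V-\widetilde{V}$ solves $Z'=\cL Z+\Psi-\widetilde{\Psi}$ for some admissible operator $\cL$.
\item \emph{(Slopes).} Let $Q^{-}$ be $Q$ without its last column, and let $D\Psi(z):=\Psi(z+e_{1})-\Psi(z)$. Then $W(z):=V(z+e_{1})-V(z)$ solves
\begin{equation}
W'=\cL W-\kappa W+D\Psi
\label{eq:W}
\end{equation}
for some admissible operator $\cL$ on $Q^{-}$. Here $\kappa\geq\lambda$ in the first and last column of $Q^{-}$, and $\kappa=0$ elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\varphi'(\xi)-\varphi'(\xi')=a(\xi,\xi')(\xi-\xi')$, where $a$ is continuous with values in $[\lambda,\Lambda]$ when $\xi,\xi'\in[-\sigma_{*},\sigma_{*}]$. This proves~(1).

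For~(2), we subtract the equations at $z+e_{1}$ and at $z$. The horizontal bonds give the terms $\varphi'(W(z\pm e_{1}))-\varphi'(W(z))$. When $z\pm e_{1}\notin Q^{-}$, the corresponding term is replaced by $-\varphi'(W(z))=-a(W(z),0)W(z)$. The vertical bonds give the terms
\[
\varphi'\big(V(z+e_{1}\pm e_{2})-V(z+e_{1})\big)-\varphi'\big(V(z\pm e_{2})-V(z)\big),
\]
in which the two arguments differ by $W(z\pm e_{2})-W(z)$. The resulting coefficients are symmetric because $\varphi'$ is odd.
\end{proof}

The analogous statement holds for vertical slopes. When $\Psi=0$, the comparison principle and a continuation argument show that slopes that start in $[-\sigma_{0},\sigma_{0}]$ remain there, and that monotonicity in each variable is preserved. In this case the sum of $V$ over $Q$ is constant in time, and $V$ remains between its initial minimum and maximum. All of this applies to decoupled solutions.

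\begin{rmk}[The subcritical limit in dimension one]\label{rmk:1d}
We recall a standard fact. Let $F$ be $\sigma_{0}$-Lipschitz in an interval, and let $\varphi_{c}$ be a convex function with quadratic growth that agrees with $\varphi$ in $[-\sigma_{0},\sigma_{0}]$. The subcritical solution $w_{F}$ of the Neumann problem is the $L^{2}$ gradient flow of $\int\varphi_{c}(w_{x})$ starting from $F$.

If one-dimensional discrete data have difference quotients bounded by $\sigma_{0}$, and converge uniformly to $F$, then the corresponding solutions converge to $w_{F}$, uniformly in bounded time intervals. Indeed, the bound on slopes persists, and together with the energy identity it yields compactness with respect to uniform convergence. By lower semicontinuity, every limit satisfies the evolution variational inequality that characterizes the gradient flow (see~\cite{Brezis}).
\end{rmk}

\subsection{Proof of Proposition~\ref{prop:edges}}

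In this proof $C$ denotes constants that depend on $\varphi$, $\sigma_{0}$, $\sigma_{*}$, $\gamma$, but not on $K$, which is chosen large at the end. Let $\rho$ be as in Lemma~\ref{lemma:kernel}.

\step{Three integrals}

We claim that for every $s\leq S$
\begin{gather}
\int_{0}^{s}J(r)^{-\alpha}\rho\,dr\leq CK^{-\alpha}J(s),
\label{eq:int1}\\
\int_{0}^{s}J(r)^{-1-\alpha}\rho\,dr\leq CK^{-\alpha},
\qquad\quad
\int_{0}^{s}J(r)^{-\alpha}\rho^{2}\,dr\leq CK^{-\alpha/2}.
\label{eq:int2}
\end{gather}

Let $s_{1}:=\min\{s,L^{2}\}$. In $[0,s_{1}]$ we have $J(r)\geq\max\{K,\gamma\sqrt{r}\}$, and moreover
\[
\int_{0}^{s_{1}}\rho\,dr\leq3\sqrt{s_{1}}\leq\frac{3J(s)}{\gamma},
\qquad
\int_{0}^{s_{1}}\frac{\rho}{\sqrt{r}}\,dr\leq\pi+2.
\]
This takes care of the contribution of $[0,s_{1}]$ to the first two integrals. Its contribution to the third one is at most
\[
CK^{-\alpha/2}\int_{0}^{s}\frac{r^{-\alpha/4}}{1+s-r}\,dr+2K^{-\alpha},
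\]
and the last integral is bounded independently of $s$, as one sees by splitting it at $s/2$.

If $s>L^{2}$, then in $[L^{2},s]$ we have $J(r)\geq\gamma L$, and moreover
\[
\int_{L^{2}}^{s}\rho\,dr\leq\frac{3s}{L}\leq\frac{3L^{1+\alpha}}{K},
\qquad
\int_{L^{2}}^{s}\rho^{2}\,dr\leq2\log(1+L^{3})+\frac{2L^{\alpha}}{K}.
\]
The contributions of this interval to the three integrals are therefore at most $CL/K$, $C/K$, and $CL^{-\alpha/2}+C/K$. Since $L\geq K$ and $J(s)\geq\gamma L$, the claim follows.

\step{The continuation argument}

Let $[0,s^{*}]\subseteq[0,S]$ be the maximal interval in which the conclusions of the proposition hold. It is enough to show that in this interval they hold with strict inequalities.

In $[0,s^{*}]$ the slopes of $U$ on edge bonds have absolute value at least $J/2$. In every cell $Q$ we can write
\[
U'=\cN_{Q}U+\Psi_{1}+\Psi_{2}+\Phi,
\]
where $\Psi_{1}$ is the contribution of the horizontal edge bonds, and $\Psi_{2}$ is that of the vertical ones. The function $\Psi_{1}$ is supported in the first and last column of $Q$, and $\Psi_{2}$ is supported in the first and last row. From (\ref{eq:decay}) we obtain that $|\Psi_{1}|+|\Psi_{2}|\leq CJ^{-\alpha}$.

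\step{Distance from the decoupled solution}

We apply Lemma~\ref{lemma:linear}(1), Duhamel's formula, Lemma~\ref{lemma:kernel} and (\ref{eq:int1}). We find that
\[
|U(s,z)-\oU(s,z)|\leq C\int_{0}^{s}J(r)^{-\alpha}\rho\,dr+\frac{1}{K}\leq CK^{-\alpha}J(s)+\frac{1}{K},
\]
which is less than $J(s)/4$ when $K$ is large.

\step{Internal slopes}

By symmetry it is enough to bound the horizontal slope $W$ from above. It solves (\ref{eq:W}) with $\Psi=\Psi_{1}+\Psi_{2}+\Phi$. The term $D\Psi_{1}$ is supported where $\kappa\geq\lambda$, and $|D\Psi_{1}|\leq CK^{-\alpha}\leq\lambda\sigma_{0}$ when $K$ is large. Hence
\[
(W-\sigma_{0})'\leq\cL(W-\sigma_{0})-\kappa(W-\sigma_{0})+|D\Psi_{2}|+|D\Phi|.
\]
By comparison we deduce that $W\leq\sigma_{0}+\xi$, where $\xi\geq0$ is the solution to
\[
\xi'=\cL\xi+|D\Psi_{2}|+|D\Phi|,\qquad\xi(0)=0.
\]

Let $z$ lie in the top row of $Q^{-}$ (the bottom row is analogous). If this row is on the boundary of $\cR$, then $D\Psi_{2}(z)=0$. Otherwise there are two cases.
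\begin{itemize}
\item The points $z+e_{2}$ and $z+e_{1}+e_{2}$ lie in the same cell. Then the slopes on the two vertical edge bonds issuing from $z$ and $z+e_{1}$ differ by at most $2\sigma_{*}$. Their absolute values are at least $J/2>\sigma_{*}$, and hence they have the same sign. The bound on $\varphi''$ in (\ref{eq:decay}) gives $|D\Psi_{2}(z)|\leq CJ^{-1-\alpha}$.
\item The two points lie in different cells. Then we just use that $|D\Psi_{2}(z)|\leq CJ^{-\alpha}$. The points $z$ of this kind have mutual distances at least $L$, because all cells have sides at least $L$.
\end{itemize}
Now we apply Lemma~\ref{lemma:kernel} in $Q^{-}$, with $L-1\geq L/2$ in place of $L$. Recalling (\ref{eq:int2}), we obtain that
\[
\xi(s,z)\leq C\int_{0}^{s}\left(J(r)^{-1-\alpha}\rho+J(r)^{-\alpha}\rho^{2}\right)dr+\frac{2}{K}\leq CK^{-\alpha/2}.
\]
This is less than $\sigma_{*}-\sigma_{0}$ when $K$ is large.
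\qed

\section{Layered data}\label{sec:layers}

In this section we describe data whose edges remain open. A \emph{monotone solution} is a solution $B(s,i)$ to $B'=\cN_{Q}B$, where $Q$ is a single row, whose initial slopes lie in $[0,\sigma_{0}]$. Its slopes remain in $[0,\sigma_{0}]$ for all times. When needed, we regard $B$ as a function of $(i,j)$ that does not depend on $j$.

\begin{lemma}[Effect of a cut]\label{lemma:cut}
Let $B$ be a monotone solution, and let $b$ be a bond of its row. Let $Q$ be a rectangle whose columns are all those of the row that lie to the right of $b$. Let $V$ solve $V'=\cN_{Q}V$, with initial slopes bounded by $\sigma_{0}$.

Then $Z:=V-B$ satisfies $Z'\geq\cL Z$ in $Q$ for some admissible operator $\cL$. If we replace right by left, then $Z'\leq\cL Z$.
\end{lemma}

\begin{proof}
Let $\sigma_{b}\geq0$ be the slope of $B$ on $b$. In $Q$ we have $B'=\cN_{Q}B+\Psi$, where $\Psi=-\varphi'(\sigma_{b})\leq0$ in the column next to $b$, and $\Psi=0$ elsewhere. On the left of $b$ the sign is the opposite. We conclude by Lemma~\ref{lemma:linear}(1).
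\end{proof}

\begin{lemma}[Transfer of mass]\label{lemma:mass}
Let $B$ be a monotone solution, and let us number the bonds of its row by consecutive integers. Let $R$ be a positive integer. Assume that the bonds $b$ with $|b|\leq R-1$ belong to the row, and that the initial slope on each of them is at least $q>0$.

Then the sum of $B$ over the points to the right of the bond $0$ decreases in the time interval $[0,s]$ by at least $c_{0}\,q\min\{s,R^{2}\}$, where $c_{0}>0$ depends only on $\lambda$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $Y_{b}\geq0$ be the value of $\varphi'$ at the slope on $b$. We set $Y_{b}=0$ on the two fictitious bonds at the ends of the row. The time derivative of the sum in the statement is $-Y_{0}$, and
\[
Y_{b}'=a_{b}(s)\,(Y_{b+1}-2Y_{b}+Y_{b-1})
\qquad\text{with }0<a_{b}\leq\Lambda.
\]
The function $\lambda q\,(1-(b^{2}+2\Lambda s)/R^{2})$ is a subsolution. It lies below $Y_{b}$ when $s=0$, and when $|b|=R$. Hence $Y_{0}\geq\lambda q/2$ for $s\leq R^{2}/(4\Lambda)$, while $Y_{0}\geq0$ for all times.
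\end{proof}

Now let $\cR$ be a rectangle whose set of columns is $I_{n}$. A \emph{layering} of $\cR$ is a subdivision of its rows into intervals, called layers, which are alternately \emph{whole} and \emph{split}, and at least one of which is whole. The cells are the whole layers, and the two halves $\{i<0\}$ and $\{i>0\}$ of the split layers. We denote by $d(z)\geq1$ the lattice distance from $z$ to the complement of its cell in the whole lattice.

A \emph{profile} is an odd function $F:I_{n}\to\re$ with slopes in $[0,\sigma_{0}]$. We denote by $B_{F}$ the monotone solution with datum $F$. It is odd, and nonnegative for $i>0$.

\begin{lemma}[Opening of the edges]\label{lemma:layers}
For every $p>0$ there exists $K\geq1$ with the following property. Let $L$ be an integer with $K\leq L\leq n$, and let $0<S\leq L^{2+\alpha}/K$. Consider a layering in which every layer has at least $L$ rows. Let $U_{0}$ be odd in $i$, with internal slopes bounded by $\sigma_{0}$. Assume that for every whole layer $I$ there is a profile $F$ such that, for every $i>0$,
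\begin{align}
U_{0}(i,j)&\leq F(i)&&\text{if }j\in I,\label{eq:whole}\\
U_{0}(i,j)&\geq F(i)+K+p\min\{d(i,j),L\}&&\text{if $j$ is in a layer adjacent to $I$.}\label{eq:split}
\end{align}

If $U'=\cN_{\cR}U+\Phi$ and $U(0)=U_{0}$, where $\Phi$ is continuous and $|\Phi|\leq1/(KS)$, then $|U-\oU|\leq L$ in $[0,S]$.
\end{lemma}

\begin{proof}
We set $\gamma:=\min\{1,p/(32C_{1})\}$, and we take the corresponding $K$ from Proposition~\ref{prop:edges}. We only need to check the assumption on edge bonds. The function $\oU$ is odd in $i$.

In a whole layer $I$, the difference $Z:=B_{F}-\oU$ is odd and solves $Z'=\cL Z$. In the right half of the layer, the bonds that cross the axis contribute a term $-\kappa Z$ with $\kappa\geq0$. From (\ref{eq:whole}) we deduce that
\begin{equation}
\oU\leq B_{F}\qquad\text{in the right half of }I.
\label{eq:below}
\end{equation}

In the right half of an adjacent split layer, Lemma~\ref{lemma:cut} and (\ref{eq:split}) give
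\[
\oU(s,z)-B_{F}(s,z)\geq K+p\sum_{z'}P(s,z;0,z')\min\{d(z'),L\}.
\]
Let $\mu:=\min\{\sqrt{1+s},L\}$ and $m:=\lfloor\mu/(16C_{1})\rfloor$. The set $\{d\leq m\}$ is covered by $4m$ rows and columns of the cell. By Lemma~\ref{lemma:kernel}, the sum of $P$ over this set is at most $8mC_{1}/\mu\leq1/2$. Outside this set we have $\min\{d,L\}\geq\mu/(16C_{1})$. It follows that
\begin{equation}
\oU(s,z)\geq B_{F}(s,z)+K+\frac{p\mu}{32C_{1}}\geq B_{F}(s,z)+J(s).
\label{eq:above}
\end{equation}

Due to (\ref{eq:below}), (\ref{eq:above}) and the symmetry, the jumps between layers are at least $J(s)$. Since $B_{F}\geq0$ for $i>0$, the jumps between the two halves of a split layer are at least $2J(s)$.
\end{proof}

\section{The counterexamples}\label{sec:examples}

We measure vertical oscillations by means of
\[
\Osc(u,h):=\int_{-1}^{1}\int_{-1}^{1-h}|u(x,y+h)-u(x,y)|\,dy\,dx.
\]
We recall that $\Osc(u,h)\leq h\,\TV(u)$. Moreover, translations are equicontinuous on compact subsets of $L^{1}$. Therefore, if $h_{n}\to0$ and $\liminf\Osc(v_{n},h_{n})>0$, then no subsequence of $\{v_{n}\}$ converges in $L^{1}(\Omega)$.

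Throughout this section $L=L_{n}$ is given by (\ref{eq:Ln}). Except in section~\ref{sec:fixedlip}, we take $S=S_{n}$, $\cR=G_{n}$ and $\Phi=0$. The data for small $n$ are irrelevant.

\subsection{Proof of Theorem~\ref{thm:every}}

We alternate rows that diffuse with rows that are frozen by many cuts. In order to avoid crossings, we pass from one kind to the other by adding one cut at a time.

\step{Construction}

Up to the symmetries of the square, we can assume that $0<q\leq\partial_{x}u_{0}\leq\sigma_{0}$ in a closed dyadic square $Q_{0}\subseteq\Omega$, whose horizontal side is $[a,b]$. Let $N\geq2$ be a power of two, and let us set
\[
\ell:=(b-a)/N,\qquad x_{m}:=a+m\ell,\qquad\delta:=\ell^{3}.
\]
We tile $\Omega$ with squares of side $\ell$. All rectangles are understood to contain their left and bottom sides only, and accordingly $\sgn0=1$. Among the $N$ rows of tiles of $Q_{0}$, we call \emph{active} the first, third, and so on, counting from below. All the other tiles of $\Omega$ are \emph{frozen}.

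We divide each active row $[a,b)\times[y_{0},y_{0}+\ell)$ into $2N-1$ horizontal strips, with labels $N-1,\ldots,1,0,1,\ldots,N-1$. The central strip has height $\ell/2$. The strip with label $r$ is cut into $r+1$ cells at $x_{1},\ldots,x_{r}$, and in this strip we set
\[
v(x,y):=u_{0}(x,y_{0})+\delta\sum_{m=1}^{r}\sgn(x-x_{m}).
\]

Each frozen tile is a cell. There we define $v$ as the value of $u_{0}$ at the center, plus or minus a constant in $[M\ell,(M+1)\ell]$. We choose the minus sign for the tiles in $\{x<a\}$, and the plus sign otherwise, and we choose the constants so that all frozen values are distinct. We fix $M$, independent of $N$, so large that every frozen value lies below (minus sign) or above (plus sign) all the values of $v$ in the adjacent active tiles, by at least $\ell$.

We have $|v-u_{0}|\leq C\ell$. The variation of $v$ along every horizontal or vertical line is bounded independently of $N$. Indeed, a line meets $O(N)$ boundaries of tiles, with jumps $O(\ell)$, and $O(N^{2})$ further boundaries of cells, with jumps $O(\delta)$. In addition, inside active cells $v$ depends only on $x$ and is $\sigma_{0}$-Lipschitz.

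We define the discrete datum by evaluating $v$ at the centers of the pixels, and we assign each pixel to the cell that contains its center.

\step{The edges stay open}

We describe the decoupled solution in the original variables. It is constant in frozen cells. In each active cell it does not depend on $y$, it is nondecreasing in $x$, and it stays within its initial range. Thus the jumps at the cuts $x_{m}$ remain at least $2\delta$, and the jumps at $x=a$ and $x=b$ remain at least $\ell$. The cells with label $N-1$ have width $\ell$, and hence also the jumps at the top and bottom of active rows remain at least $\ell$.

It remains to compare two adjacent strips with labels $r-1$ and $r$. To the left of $x_{r-1}$ they have the same cuts, and the two solutions differ exactly by $\delta$. In $[x_{r-1},b)$ the first strip carries a monotone solution. The second one is cut at $x_{r}$, and its datum exceeds that of the first by $\delta\sgn(x-x_{r})$. By Lemma~\ref{lemma:cut}, the difference remains at least $\delta$ to the right of $x_{r}$, and at most $-\delta$ to the left.

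In conclusion, all jumps are bounded from below by a positive constant that does not depend on $n$ and $t$. For fixed $N$ and large $n$, Proposition~\ref{prop:edges} applies with $\gamma=1$. The solution differs from the decoupled one by at most $L_{n}/n$ for $t\leq\log n$.

\step{Conclusion}

We let $N=N(n)\to+\infty$ so slowly that the previous estimate holds and $N/n\to0$. This defines data $u_{0n}$ that satisfy statement~(1).

Let $A_{n}$ be the union of the right halves of all central strips. Its area is $(b-a)^{2}/8$. We apply Lemma~\ref{lemma:mass} in each row of pixels of these strips, with $R=\lfloor n(b-a)/3\rfloor$. For every fixed $t>0$ we obtain that
\[
\int_{A_{n}}(u_{0}-u_{n}(t))\geq c\min\{t,1\}-o(1)
\]
for some $c>0$. The set $A_{n}+\ell e_{2}$ is contained in frozen tiles, where $u_{n}(t)-u_{0}\to0$ uniformly. Since $u_{0}$ is uniformly continuous, we conclude that
\[
\liminf_{n\to+\infty}\Osc(u_{n}(t),\ell)\geq c\min\{t,1\}.
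\]
This proves statement~(2).
\qed

\subsection{Proof of Theorem~\ref{thm:lip}}

Let $p:=\sigma_{0}-\max f'>0$, let $K$ be given by Lemma~\ref{lemma:layers}, and let $H:=\lceil L\log n\rceil$, so that $H=o(n)$. We divide the rows of $G_{n}$ into blocks that contain between $H$ and $2H$ consecutive rows. We divide each block into a whole layer followed by a split layer, each with at least $L$ rows. We do this in such a way that the proportion of split rows differs by at most $2L/H$ from the mean of $\theta$ in the block. If $E_{n}\subseteq(-1,1)$ is the set occupied by the split layers, then $1_{E_{n}}\rightharpoonup\theta$.

We consider the profile $F(i):=nf(i/n)$, and we set $u_{0n}:=U_{0}/n$, where
\[
U_{0}(i,j):=
\begin{cases}
F(i)&\text{in whole layers},\\
F(i)+\sgn(i)\big(K+p\min\{d(i,j),L\}\big)&\text{in split layers}.
\end{cases}
\]
Internal slopes are bounded by $\sigma_{0}$. Since $d=1$ at the boundary of the cells, the slopes on edge bonds are bounded by $2(K+p)+\sigma_{0}$. Moreover $|U_{0}-F|\leq K+pL=o(n)$. The slopes of $U_{0}-F$ vanish except within distance $L+1$ from the boundaries of the cells, and hence outside a fraction $O(L/H)$ of the bonds. This proves statement~(1).

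Lemma~\ref{lemma:layers} gives $|U-\oU|\leq L$ for $s\leq S_{n}$. In whole layers we have $\oU=B_{F}$. In each half of a split layer, by Lemma~\ref{lemma:linear}(1), the function $\oU$ differs by at most $K+pL$ from the monotone solution with datum $F$ in the corresponding half row. Statement~(2) now follows from Remark~\ref{rmk:1d}.

Finally, we have $f'\geq q>0$ in some interval $[-r,r]$. We apply Lemma~\ref{lemma:mass} to $B_{F}$, with $R=\lfloor nr\rfloor$, and we pass to the limit. We obtain that
\begin{equation}
\int_{0}^{1}(f(x)-w(t,x))\,dx\geq c_{0}\,q\min\{t,r^{2}\}.
\label{eq:transfer}
\end{equation}
Since the integral of $\widetilde{w}$ in $(0,1)$ is constant in time, this proves statement~(3).
\qed

\subsection{Proof of Theorem~\ref{thm:bv}}

The image is the limit of a sequence of refinements. Each refinement adds very thin split layers. On one particular grid, averaging turns them into thick split layers, while on much finer grids they occupy a negligible area.

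\step{Laminates}

Let $q:=\sigma_{0}/2$. We call \emph{laminate} a function $v:\Omega\to\re$, odd in $x$, with the following structure. The interval $(-1,1)$ is divided into finitely many layers with dyadic endpoints, alternately whole and split, at least one of which is whole. For $x>0$ and $y$ in the layer $I$ we have $v(x,y)=F_{I}(x)$, where $F_{I}$ is Lipschitz continuous in $[0,1]$. In addition, for some $\sigma<\sigma_{0}$,
\begin{itemize}
\item in whole layers $F_{I}(0)=0$ and $q\leq F_{I}'\leq\sigma$,
\item in split layers $|F_{I}'|\leq\sigma$, and $F_{I}>F_{I'}$ in $[0,1]$ for every adjacent layer $I'$.
\end{itemize}
For whole layers we extend $F_{I}$ as an odd function, and we set
\[
m(v,t):=\sum_{I\text{ whole}}|I|\int_{0}^{1}\big(F_{I}(x)-w_{F_{I}}(t,x)\big)\,dx.
\]
As in (\ref{eq:transfer}), if the whole layers have total length at least one, then
\begin{equation}
m(v,t)\geq c_{0}\,q\min\{t,1\}.
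\label{eq:m}
\end{equation}
For a solution $u$ to (\ref{eq:scheme}) we set
\[
\mu(u,t):=\int_{\Omega\cap\{x>0\}}(u(0)-u(t)).
\]

We claim that every laminate $v$ has the following two properties. In both of them $n\to+\infty$ along powers of two, and the errors $o(1)$ are uniform in bounded time intervals.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The solution $u$ with datum $\Pi_{n}v$ satisfies $\mu(u,t)=m(v,t)+o(1)$.
\item For every $\varepsilon>0$ and every large $n$ there is a laminate $\widehat{v}$ such that
\[
\|\widehat{v}-v\|_{\infty}+\TV(\widehat{v}-v)\leq\varepsilon,
\]
and whose whole layers have total length at least that of $v$ minus $\varepsilon$. Moreover, for some $h_{n}\to0$, the solution $u$ with datum $\Pi_{n}\widehat{v}$ satisfies
\[
\mu(u,t)=\tfrac{1}{2}m(v,t)+o(1),
\qquad
\Osc(u(t),h_{n})\geq\tfrac{1}{2}m(v,t)-o(1).
\]
\end{enumerate}

\step{Proof of (a)}

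In lattice units, the gap between a split layer and its neighbors is of order $n$, and hence much larger than $L$. Thus Lemma~\ref{lemma:layers} applies. The decoupled solution conserves mass in each half of a split layer, and in whole layers it converges by Remark~\ref{rmk:1d}.

\step{Proof of (b): construction}

We fix $p>0$ with $\sigma+2p<\sigma_{0}$, the corresponding $K$ of Lemma~\ref{lemma:layers}, and a negative power of two $\eta\leq\varepsilon/10$. Let $H$ be the power of two such that $L\log n\leq H<2L\log n$. For large $n$, every whole layer of $v$ consists of an even number of blocks of $H$ rows of pixels. We call \emph{active} the second, fourth, and so on, with the exception of the last block.

We use lattice units, with $X=nx\geq0$. For a row $j$ of an active block, let $d_{j}\geq1$ be its distance from the complement of the block, and let
\[
g_{j}(X):=\min\big\{2pX,\ K+p\min\{d_{j},L\}\big\}.
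\]
For the other rows we set $g_{j}:=0$. We also set
\[
\zeta(X):=\eta+\max\left\{\frac{K+p}{\eta}-pX,\ 0\right\}.
\]
In each row $j$ of an active block we modify $nv$ as follows.
\begin{itemize}
\item In the top part, of height $\eta/2$, we add $\max\{g_{j},g_{j+1}\}+\zeta$.
\item In the bottom part, of height $\eta/2$, we add $\max\{g_{j},g_{j-1}\}+\zeta$.
\item In the remaining central part we add $g_{j}$.
\end{itemize}
We extend the result as an odd function of $X$, and we call it $n\widehat{v}$.

The top part of a row and the bottom part of the next row in the same block receive the same function, and they merge into one layer. We declare the top and bottom parts split, and the central parts whole. Since $g_{j}(0)=0$ and $\zeta>0$, the function $\widehat{v}$ is a laminate, with $\sigma+2p$ in place of $\sigma$. The new split layers have total length at most $2\eta$.

The added function is $O(L)$ in lattice units, and so is its variation along each horizontal line. Its vertical variation comes from two terms. The term involving the functions $g_{j}$ first increases and then decreases across each block, and there are $O(n/H)$ blocks. The term involving $\zeta$ jumps across at most $4n$ lines, and $\int_{0}^{n}\zeta\,dX=\eta n+O(1)$. Going back to the original variables, we find that
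\[
\|\widehat{v}-v\|_{\infty}+\TV(\widehat{v}-v)\leq8\eta+O\left(\frac{L}{n}+\frac{L}{H}\right),
\]
which is less than $\varepsilon$ for large $n$.

\step{Proof of (b): the evolution on the grid $G_{n}$}

We use the layering of $G_{n}$ whose split layers are the active blocks and the split layers of $v$. The vertical average of the added function in a row $j$ of an active block is
\[
A_{j}:=(1-\eta)g_{j}+\frac{\eta}{2}\big(\max\{g_{j},g_{j+1}\}+\max\{g_{j},g_{j-1}\}\big)+\eta\zeta.
\]
This function is $2p$-Lipschitz in $X$, and $|A_{j}-A_{j+1}|\leq p$ for consecutive rows of a block. Hence the internal slopes of $n\Pi_{n}\widehat{v}$ are bounded by $\sigma_{0}$.

We have $A_{j}\geq g_{j}+\eta\zeta$ and $pX+\eta\zeta(X)\geq K+p$. Considering separately the two possible values of the minimum that defines $g_{j}$, we deduce that
\[
A_{j}(X)\geq K+p\min\{d_{j},\,X+1,\,L\}.
\]
When $X$ lies in the pixel $i$ we have $d(i,j)\leq\min\{d_{j},X+1\}$. Therefore (\ref{eq:split}) holds in active blocks, where $F$ is the discretization of the function $F_{I}$ of the whole layer of $v$ that contains the block. In the split layers of $v$ it holds as in the proof of~(a), and (\ref{eq:whole}) is an equality. Thus Lemma~\ref{lemma:layers} applies.

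The decoupled solution conserves mass in each half of an active block, and it equals $B_{F}$ in the other blocks. The active blocks fill a fraction $1/2-o(1)$ of each whole layer of $v$. This proves the formula for $\mu(u,t)$.

Finally, the right half of an active block has at the initial time at least the mass of the right half of the block above it. The former mass is conserved, while the latter decreases as prescribed by $B_{F}$. Summing over all active blocks, we obtain the estimate for $\Osc(u(t),h_{n})$ with $h_{n}:=H/n$.

\step{Iteration}

We start from $v_{0}(x,y):=qx$, which is a laminate with a single layer. Given $v_{k-1}$, we choose $n_{k}'\geq k$ so that the error in~(a) is at most $1/k$ in $[0,k]$. Then we choose $\varepsilon_{k}\leq2^{-k}$, and we apply~(b) with $\varepsilon=\varepsilon_{k}$. We obtain $n_{k}>n_{k}'$ and $v_{k}:=\widehat{v}$, with $h_{n_{k}}\leq1/k$ and errors at most $1/k$ in $[0,k]$.

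The sequence $v_{k}$ converges uniformly and in $BV(\Omega)$ to some function $u_{0}$. On a fixed grid, solutions depend continuously on the data. Hence we can choose $\varepsilon_{k}$, step by step, so small that the following holds for every $k$: replacing $v_{k-1}$ by $u_{0}$ on the grid $n_{k}'$, or $v_{k}$ by $u_{0}$ on the grid $n_{k}$, changes the solution by at most $1/k$ in $[0,k]\times\Omega$.

All the laminates $v_{k}$ satisfy (\ref{eq:m}). For every $t>0$ we conclude that
\[
\liminf_{k\to+\infty}\Osc(u_{n_{k}}(t),h_{n_{k}})>0,
\qquad
\liminf_{k\to+\infty}\big(\mu(u_{n_{k}'},t)-\mu(u_{n_{k}},t)\big)>0.
\]
The first inequality proves statement~(1). The second one shows that the integral of $u_{n}(t)$ in $\{x>0\}$ has no limit. Since $u_{n}(t)$ is bounded in $L^{\infty}(\Omega)$, this proves statement~(2).
\qed

\subsection{Proof of Theorem~\ref{thm:fixedlip}}\label{sec:fixedlip}

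We place in disjoint horizontal strips one small layered pattern for each dyadic grid. On a given grid we have no control over the other patterns. The next lemma shows that they do not interfere, whatever their slopes are.

\begin{lemma}[Tail estimate]\label{lemma:tail}
Let $U$ solve $U'=\cN_{G_{n}}U$ with any datum $U_{0}\not\equiv0$, and let $R\geq1$. Let $\Delta(z)$ be the lattice distance from $z$ to the support of $U_{0}$. Then
\[
|U(s,z)|\leq\exp\left(4\Lambda-\Delta(z)/R\right)\|U_{0}\|_{\ell^{2}}
\qquad\forall s\in[0,R^{2}].
\]
\end{lemma}

\begin{proof}
We can write $U'(z)=\sum_{z'\sim z}a_{zz'}(U(z')-U(z))$ with symmetric coefficients $a_{zz'}\in[0,\Lambda]$, because $0\leq\varphi'(\sigma)/\sigma\leq\Lambda$. Let $\omega:=\exp(\Delta/R)$, and let the indices $1$ and $2$ denote the values at the endpoints of a bond. Then
\begin{gather*}
(U_{1}-U_{2})(\omega_{1}^{2}U_{1}-\omega_{2}^{2}U_{2})=(\omega_{1}U_{1}-\omega_{2}U_{2})^{2}-(\omega_{1}-\omega_{2})^{2}U_{1}U_{2},\\
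(\omega_{1}-\omega_{2})^{2}\leq2R^{-2}\omega_{1}\omega_{2}.
\end{gather*}
Summing over all bonds we obtain that
\[
\frac{d}{ds}\sum_{z}\omega^{2}U^{2}\leq\frac{4\Lambda}{R^{2}}\sum_{\text{bonds}}\omega_{1}\omega_{2}|U_{1}U_{2}|\leq\frac{8\Lambda}{R^{2}}\sum_{z}\omega^{2}U^{2}.
\]
Since $\omega=1$ in the support of $U_{0}$, the conclusion follows.
\end{proof}

\step{Construction}

Let $p:=\sigma_{0}/2$, and let $K$ be given by Lemma~\ref{lemma:layers}. We consider only indices $k\geq k_{0}$, where $k_{0}$ is large. Let $y_{k}:=5\sum_{m\geq k}m^{-2}$, so that the intervals $\{|y-y_{k}|<2k^{-2}\}$ are disjoint and contained in $(-1,1)$. For $n=2^{k}$ we set $R:=\lceil nk^{-4}\rceil$ and $j_{k}:=\lfloor ny_{k}\rfloor$, and
\[
F(i):=p\max\{-R,\min\{i,R\}\},
\qquad
\chi(j):=\min\left\{1,\max\left\{0,2-\frac{|j-j_{k}|}{R}\right\}\right\}.
\]
Let $\cR$ consist of the rows of $G_{n}$ with $|j-j_{k}|\leq nk^{-2}$. We consider the layering of $\cR$ whose split layers are
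\[
j_{k}+2mL<j<j_{k}+(2m+1)L,
\qquad m=0,\ldots,\lfloor R/(2L)\rfloor-1.
\]
They all lie where $\chi=1$. We define $U^{k}:G_{n}\to\re$ as $F(i)\chi(j)$, to which in the split layers we add $\sgn(i)(K+p\min\{d,L\})$. This function satisfies in $\cR$ the assumptions on the datum in Lemma~\ref{lemma:layers}. All its slopes are bounded independently of $k$, and it vanishes for $|j-j_{k}|\geq2R$.

Now we interpolate $U^{k}/n$ bilinearly between the centers of the pixels, using an even reflection at $\partial\Omega$. In each pixel we add a multiple of a rescaled copy of a fixed smooth bump, supported in the pixel, in order to restore the average $U^{k}/n$. The multiple has size $O(1/n)$. We obtain a function $u^{k}$ with $\Pi_{n}u^{k}=U^{k}/n$, supported in $\{|y-y_{k}|\leq3k^{-4}\}$, and with Lipschitz constant bounded independently of $k$. Since the supports lie in disjoint strips, the function
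\[
u_{0}:=\sum_{k\geq k_{0}}u^{k}
\]
is Lipschitz continuous.

\step{Isolation of the pattern}

Let $n=2^{k}$, and let $U$ be the solution in $G_{n}$ with datum $U_{0}:=n\Pi_{n}u_{0}$. This datum agrees with $U^{k}$ for $|j-j_{k}|\leq\frac{3}{2}nk^{-2}$. For large $k$, the endpoints of the bonds that leave $\cR$ are therefore at distance at least $k^{2}R/4$ from the support of $U_{0}$.

Since $\|U_{0}\|_{\ell^{2}}\leq Cn^{2}$, Lemma~\ref{lemma:tail} shows that $U'=\cN_{\cR}U+\Phi$ in $\cR$, with
\[
|\Phi|\leq Cn^{2}\exp(-k^{2}/4)\leq\frac{1}{KR^{2}}
\qquad\forall s\in[0,R^{2}]
\]
when $k$ is large. Now Lemma~\ref{lemma:layers}, applied with $S=R^{2}\leq S_{n}$, gives $|U-\oU|\leq L$ in $[0,R^{2}]\times\cR$.

\step{Growth of the total variation}

Let $\Sigma$ be the union of the right halves of all split layers but the last one. For large $k$ it contains at least $R/4$ half rows. Each of these layers is followed by a whole layer with $L$ rows, in which $\oU=B_{F}$. The mass of $\oU$ in $\Sigma$ is conserved, and $U^{k}\geq F$ in $\Sigma$. From Lemma~\ref{lemma:mass} with $q=p$ we deduce that, for $s\in[R^{2}/4,R^{2}]$ and large $k$,
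\[
\sum_{(i,j)\in\Sigma}\big(U(s,i,j)-U(s,i,j+L)\big)\geq\frac{R}{4}\left(\frac{c_{0}\,pR^{2}}{4}-2nL\right)\geq cR^{3},
\]
where we used that $nL=o(R^{2})$. In the original variables this implies that
\[
\Osc\left(u_{n}(t),\frac{L}{n}\right)\geq\frac{cR^{3}}{n^{3}}\geq\frac{c}{k^{12}}
\qquad\forall t\in\left[\frac{1}{2k^{8}},\frac{1}{k^{8}}\right].
\]
Since $\Osc(u,h)\leq h\,\TV(u)$ and $L/n\leq2n^{-\alpha/(2+\alpha)}\log n$, the proof is complete.
\qed

\end{document}
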